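\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sol}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title{On the remainder in the mean square formula for the two-dimensional divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $a<b$ be coprime positive integers and $k=a+b$. We sharpen the remainder in the mean square formula for the error term $\Delta_{a,b}(x)$ of the two-dimensional divisor problem, for every such pair. For $b\ge a+3$ we obtain $O(T^{1+\frac1k-\frac{2a+b}{bk(k-1)}+\eps})$, and we show that any smaller exponent would imply a polynomial inequality of $abc$ type.

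\section{Introduction}

Let $1\le a<b$ be fixed coprime integers and put $k=a+b$. The error term of the two-dimensional divisor problem is
\[
\Delta_{a,b}(x):=\sum_{h^ar^b\le x}1-\zeta(b/a)x^{1/a}-\zeta(a/b)x^{1/b}.
\]

In Dirichlet's case $a=b=1$, the mean square of the error term has been known with remainder $O(T^{1+\eps})$ since Tong \cite{To}; see also \cite{LT}. For $a<b$ an asymptotic formula was conjectured by Ivi\'c \cite{Iv} and proved by Zhai and Cao \cite{ZC}. It reads
\begin{equation}\label{ms}
\int_1^T\Delta_{a,b}^2(x)\,dx=c_{a,b}T^{1+1/k}+R_{a,b}(T),
\end{equation}
where $R_{a,b}(T)$ is of smaller order and
\[
c_{a,b}:=\frac{a^{b/k}b^{a/k}}{2(k+1)\pi^2}\sum_{n=1}^\infty g^2(n),\qquad
g(n):=n^{1/2k}\sum_{n=h^ar^b}\frac1{hr}.
\]
We call a number $\theta$ \emph{admissible} if
\[
R_{a,b}(T)\ll T^{1+(1-\theta)/k+\eps}
\]
for every $\eps>0$. Zhai and Cao showed that $\frac a{2b(k-1)}$ is admissible, and Cao, Tanigawa and Zhai \cite{CTZ} doubled this value. The sharpest earlier estimate known to us is that of Jia and Zhai \cite{JZ},
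\begin{equation}\label{old}
R_{a,b}(T)\ll T^{1+\frac1k-\frac a{bk(k-1)}}\log^4T .
\end{equation}

Define
\[
\theta^*:=\frac{2a+b}{b(k-1)},\qquad
\theta_{a,b}:=\theta^*-\frac{\varrho\,k}{72ab(k-1)},\qquad
\varrho:=\begin{cases}25,&b=a+1,\\1,&b=a+2,\\0,&b\ge a+3.\end{cases}
\]
Our main result is the following.

\begin{theorem}
For all coprime $1\le a<b$ the number $\theta_{a,b}$ is admissible. In particular, if $b\ge a+3$, then
\[
\int_1^T\Delta_{a,b}^2(x)\,dx=c_{a,b}T^{1+\frac1{a+b}}
+O\Bigl(T^{1+\frac1{a+b}-\frac{2a+b}{b(a+b)(a+b-1)}+\eps}\Bigr).
\]
\end{theorem}

The natural conjecture is $R_{a,b}(T)\ll T^{1+\eps}$. This would be best possible, since $R_{a,b}(T)\ne O(T)$ (Section 6.3). We do not prove the conjecture, and our second theorem identifies an obstacle to it. Consider the statement that, for some $K=K(a,b)$, all positive integers with $h_1^ar_1^b\ne h_2^ar_2^b$ satisfy
\begin{equation}\label{thue}
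r_1r_2\ll\bigl(h_1h_2\,|h_1^ar_1^b-h_2^ar_2^b|\bigr)^K .
\end{equation}
This is a polynomial bound for the solutions of binomial Thue equations.

\begin{theorem}
{\rm(i)} If $b\ge3$ and some $\theta>\theta^*$ is admissible, then \eqref{thue} holds, and there is a constant $K'$ such that
\begin{equation}\label{abc}
C\ll(A\rad(BC))^{K'}
\end{equation}
for all coprime positive integers with $A+B=C$.

{\rm(ii)} Conversely, if $b\ge a+3$ and \eqref{thue} holds, then some $\theta>\theta^*$ is admissible.

{\rm(iii)} If the $abc$ conjecture holds, then $3/5$ is admissible for every pair $a<b$.
\end{theorem}

Thus a power improvement of Theorem 1 for a single pair with $b\ge a+3$ would give $\rad(n(n+1))\gg n^c$ with some $c>0$. Linear forms in logarithms give far weaker bounds; see Pasten \cite{Pa}.

{\bf Remark 1.} Except for $(a,b)=(1,2)$, where the ratio is $71/24$, the saving in Theorem 1 is more than three times that in \eqref{old}. The first exponents of $T$ in the remainder are as follows.
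\[
\begin{array}{c|cccc}
(a,b)&(1,2)&(1,3)&(2,3)&(1,4)\\\hline
\eqref{old}&5/4&11/9&7/6&19/16\\
\text{Theorem 1}&313/288&721/648&1897/1728&9/8
\end{array}
\]

{\bf Remark 2.} The main tool is Proposition \ref{count}, which counts rational points near the curve $v^b=u^a$. We cover these points by auxiliary curves, following the approximate determinant method of Heath-Brown \cite{HB} as applied to this curve by Reuss \cite{Re}. The number $M$ of auxiliary curves is the same as in \cite{Re}. What is new is that they carry only $O((UV)^\eps)$ points each on average, so that Reuss's bound $\min(U,V)M^{1/2}$ (in our notation) is replaced by $M$. This step builds on Bombieri and Pila \cite{BP}. The gain from large coefficients goes back to \cite{EV,Wa}, and the way we charge points to intervals is akin to Huxley's treatment of major arcs \cite{Hu}.

{\bf Notations.} We write $\alpha=a/k$, $\beta=b/k$, $\lambda_n=n^{1/k}$ and $z_+=\max(z,0)$. The product of the primes dividing $n$ is $\rad(n)$. For a polynomial $f$, $\|f\|$ is the largest modulus of a coefficient, and $|f|_\BB=\sup_\BB|f|$. We put $I_0=[1/2,3/2]$, and $|I|$ is the length of an interval $I$. Implied constants may depend on $a$, $b$ and $\eps$.

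\section{Three preliminary lemmas}

The first lemma is a special case of the Yomdin--Gromov lemma; see \cite{Gr,PW}. In the other two, the degrees and the number of the polynomials are bounded, and the implied constants depend on this bound.

\begin{lemma}\label{YG}
The zero set in $[-1,1]^2$ of a non-zero real polynomial of degree at most $D$ is covered by the images of $O_{D,N}(1)$ maps $\gamma:(0,1)\to[-1,1]^2$ of class $C^N$, whose derivatives of order at most $N$ are bounded by $1$.
\end{lemma}

\begin{lemma}\label{norm}
{\rm(i)} We have $\|f_1f_2\|\asymp\|f_1\|\|f_2\|$, and $|f_1f_2|_\BB\asymp|f_1|_\BB|f_2|_\BB$ uniformly over rectangles $\BB$.

{\rm(ii)} If $f(s)$ has at most $r+1$ terms, $I\subset I_0$ is an interval and $s_0\in I$, then
\[
\|f\|\asymp\max_{0\le j\le r}|f^{(j)}(s_0)|,\qquad |f|_I\asymp\max_{0\le j\le r}|f^{(j)}(s_0)|\,|I|^j .
\]
In particular, if $f\ne0$, then $f$ vanishes to order at most $r$ at $s_0$.
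\end{lemma}

\begin{proof}
Part (i) follows by compactness after mapping $\BB$ onto a fixed square. In (ii), the numbers $s_0^jf^{(j)}(s_0)$, $j\le r$, are obtained from the terms of $f(s_0)$ by an invertible matrix of Vandermonde type. This gives the first estimate, and the second then follows from Taylor's formula.
\end{proof}

Let $\delta=e^{-\ell}<1$. For an interval $I\subset I_0$ with midpoint $s_I$ and length $e^{-\mu}$, put $\BB(I)=I\times[-\delta,\delta]$. The \emph{box coordinates} of $(s,w)\in\BB(I)$ are $X=2(s-s_I)/|I|$ and $Y=w/\delta$. Give the monomial $(s-s_I)^iw^j$ the weight $i\mu+j\ell$, and let $\omega_1\le\omega_2\le\cdots$ be the smallest weights, counted with multiplicity.

\begin{lemma}\label{det}
We have $\omega_n\ge\sqrt{2\mu\ell n}-\mu-\ell$. Let $f_1,\dots,f_H$ be polynomials in $s,w$ with $\|f_i\|\ll1$, and put $\Omega=\exp(-\omega_1-\dots-\omega_H)$.

{\rm(i)} Every $H\times H$ minor of the matrix of coefficients of the $f_i$ in box coordinates is $O(\Omega)$.

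{\rm(ii)} Let $z_1,\dots,z_H\in\BB(I)$. Suppose that the first $N$ points have box coordinates $\gamma(t_1),\dots,\gamma(t_N)$, with $\gamma$ as in Lemma \ref{YG} and $|t_i-t_j|\le\eta$. Then $\det(f_i(z_j))\ll\eta^{N(N-1)/2}\Omega$.
\end{lemma}

\begin{proof}
If $\mu>0$, the unit squares attached to the first $n$ pairs $(i,j)$ lie in a triangle of area $(\omega_n+\mu+\ell)^2/(2\mu\ell)$. This gives the first claim, which is trivial for $\mu=0$. The coefficient of $X^iY^j$ in each polynomial is $O(e^{-i\mu-j\ell})$, whence (i). By the Cauchy--Binet formula, (ii) reduces to the bound $O(\eta^{N(N-1)/2})$ for a determinant of monomials in $X,Y$. This follows on replacing its first $N$ columns by divided differences in $t$.
\end{proof}

\section{A smoothed Voronoi formula}

The formula of \cite{ZC} has an error of logarithmic size, which is too large when $\theta>1/2$. We therefore derive a smoothed version from the functional equation, in the classical way. Put
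\[
E(t):=t^{-1/2}\bigl(\Delta_{a,b}(t^k)-\tfrac14\bigr),\qquad
c_1:=\pi^{-1}\alpha^{\beta/2}\beta^{\alpha/2},\qquad \kappa:=2\pi\alpha^{-\alpha}\beta^{-\beta}.
\]
Since $hr\ge n^{1/b}$ when $n=h^ar^b$, we have $g(n)\ll n^{1/2k-1/b+\eps}$. From this and the definition of $g$,
\begin{equation}\label{gsum}
\sum_{n\le N}g(n)\lambda_n^{-1/2}\ll\log^22N,\qquad \sum_{N<n\le2N}g^2(n)\ll N^{1/k-1/b+\eps}.
\end{equation}
Fix a smooth even function $\phi\ge0$, supported in $[-1,1]$ and of integral $1$, such that $\hat\phi(\xi)=\int\phi(t)e^{i\xi t}dt\ge0$. For $0<\eta\le1/2$ let
\[
E_\eta(t):=\int E(t+\eta\tau)\phi(\tau)\,d\tau,\qquad g_\eta(n):=g(n)\hat\phi(\kappa\eta\lambda_n).
\]

\begin{lemma}\label{vor}
Uniformly for $t\ge1$ and $0<\eta\le1/2$,
\[
E_\eta(t)=c_1\sum_{n=1}^\infty g_\eta(n)\cos(\kappa\lambda_nt-\pi/4)+O(1/t).
\]
\end{lemma}

\begin{proof}
Let $\varphi(\tau)=\tau^{-1/2}\eta^{-1}\phi((\tau-t)/\eta)$ and $\tilde\varphi(s)=\int\varphi(\tau)\tau^sd\tau$. Then $\tilde\varphi(s)$ decays rapidly in vertical strips and is $O(t^{\Re s-1/2})$ uniformly in $\eta$. Apply Perron's formula to $\zeta(\alpha s)\zeta(\beta s)$ and move the line past the poles $1/\alpha$, $1/\beta$ and $0$. With $\zeta(s)=\chi(s)\zeta(1-s)$ we get
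\[
E_\eta(t)=\sum_n g(n)\lambda_n^{-1/2}\,\frac1{2\pi i}\int_{(-3/4)}\frac{\chi(\alpha s)\chi(\beta s)}s\lambda_n^s\tilde\varphi(s)\,ds .
\]
On this line Stirling's formula gives, with a constant $c'$,
\[
\frac{\chi(\alpha s)\chi(\beta s)}s=c_1\kappa^{s-1/2}\cos\frac{\pi s}2\,
\Bigl(\Gamma(\tfrac12-s)+c'\,\Gamma(-\tfrac12-s)\Bigr)+O(|s|^{-5/4}).
\]
The $O$-term contributes $O(t^{-5/4})$. For $z>0$ and $\gamma\in\{\frac12,-\frac12\}$ we have
\[
\frac1{2\pi i}\int_{(-3/4)}\Gamma(\gamma-s)e^{\pm\pi i(\gamma-s)/2}z^s\tilde\varphi(s)\,ds=\int(z\tau)^\gamma e^{\pm iz\tau}\varphi(\tau)\,d\tau ,
\]
as one sees by letting $\arg w\to\mp\pi/2$ in the Mellin integral for $e^{-w}$. Take $z=\kappa\lambda_n$. The first gamma function yields the stated series. The second contributes $\ll t^{-1}\sum g(n)/\lambda_n\ll t^{-1}$.
\end{proof}

\section{On rational points near a monomial curve}

Let $U_1,U_2,V_1,V_2\ge1$ and $0<\delta\le1/2$, and put $U=\sqrt{U_1U_2}$, $V=\sqrt{V_1V_2}$. Let $\NN$ be the number of pairs of reduced fractions $u=u_1/u_2$, $v=v_1/v_2$ with
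\[
U_i\le u_i<2U_i,\qquad V_i\le v_i<2V_i,\qquad 0<|vu^{-a/b}-1|\le\delta .
\]

\begin{proposition}\label{count}
We have
\[
\NN\ll\delta U^2V^2+(UV)^\eps M,\qquad\text{where}\quad \log M=\frac{9\log U\log V}{2\log(1/\delta)}.
\]
\end{proposition}

In this section and the next we write
\[
x=\log U,\quad y=\log V,\quad \ell=\log(1/\delta),\quad \LL=x+y,\quad m=\frac{9xy}{2\ell}.
\]
Distinct values of $\log u$ differ by $\gg U^{-2}$, and those of $\log v$ by $\gg V^{-2}$. Hence
\begin{equation}\label{triv}
\NN\ll\delta U^2V^2+\min(U,V)^2 .
\end{equation}
For any pair counted by $\NN$, the integers $u_1^av_2^b$ and $u_2^av_1^b$ are distinct and of order $U^aV^b$. So $\NN>0$ implies
\begin{equation}\label{liou}
\ell\le ax+by+O(1).
\end{equation}
By \eqref{triv} we may assume that $\NN>0$, that $\LL$ is large, that $\min(x,y)\ge\eps\LL$, and that $\ell>\frac94\max(x,y)$. Then $x,y,\ell,m\asymp\LL$.

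\subsection{The auxiliary curves}

Put $u_0=U_1/U_2$ and $v_0=u_0^{a/b}\asymp V_1/V_2$, and introduce coordinates by
\[
u=u_0s^b,\qquad v=v_0s^a(1+w).
\]
Our pairs form a subset $\Sol$ of $\BB(I_0)$. Let $\Sol(I)=\Sol\cap\BB(I)$. By the spacing just mentioned, $\Sol$ has $O(1)$ points with a given $u$ or a given $v$, and $\#\Sol(I)\ll1$ if $|I|\le\delta$.

For $F\in\mathbb Z[u,v]$ of degree $p$ in $u$ and $q$ in $v$, let $F^*(s,w)=U_2^pV_2^qF(u,v)$. Let $\Lambda_{A,B}$ be the lattice of the polynomials $U_2^AV_2^BG(u,v)$ in $s,w$, where $G\in\mathbb Z[u,v]$ has degrees at most $A$ and $B$. Its rank is $H=(A+1)(B+1)$. Taking the polynomials $s^{bi+aj}(1+w)^j$ as an orthonormal basis of its span, we have
\begin{equation}\label{covol}
\det\Lambda_{A,B}\asymp_{A,B}e^{H(Ax+By)} .
\end{equation}
At a point of $\Sol$, every element of $\Lambda_{A,B}$ takes a value in $(U_2/u_2)^A(V_2/v_2)^B\,\mathbb Z$.

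\begin{lemma}\label{cover}
There is a constant $c_0>0$ with the following property. One can cover $I_0$ by closed subintervals $I$ of length at least $e^{-m-\eps\LL}$, no point lying in more than two of them, so that for each $I$ there is a non-constant irreducible $F\in\mathbb Z[u,v]$ of degree $O(1)$ which vanishes on $\Sol(I)$ and satisfies $|F^*|_{\BB(I)}\le c_0$. Equality holds here unless $I=I_0$.
\end{lemma}

\begin{proof}
Let $I_1\subset I_0$ have length $e^{-\mu}$, where $\mu=m+\eps\LL$. Take $A=[Ky/\LL]$ and $B=[Kx/\LL]$. By \eqref{covol} and Lemma \ref{det}(i), the coefficient vectors of $\Lambda_{A,B}$ in the box coordinates of $\BB(I_1)$ form a lattice of determinant $O_K(e^{H(Ax+By)}\Omega)$. Minkowski's theorem therefore gives $G\ne0$ with
\begin{align*}
\log|G^*|_{\BB(I_1)}&\le Ax+By-\tfrac23\sqrt{2\mu\ell H}+\mu+\ell+O_K(1)\\
&\le\frac{2Kxy}\LL\bigl(1-\sqrt{\mu/m}\bigr)+\mu+\ell+O_K(1)\le-\LL,
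\end{align*}
provided that $K$ is a large enough constant.

Put $c_0=5^{-K}$. By Lemma \ref{norm}(i), some non-constant irreducible factor $F$ of $G$ has $|F^*|_{\BB(I_1)}\le c_0$. Let $I$ be the largest interval between $I_1$ and $I_0$ on which this bound persists. A non-zero value of $F^*$ on $\Sol$ has modulus at least $4^{-K}$, so $F$ vanishes on $\Sol(I)$. Finally, cover $I_0$ by finitely many $I_1$ and take a minimal subcover from the resulting intervals $I$.
\end{proof}

\subsection{The points on one curve}

Let $F\in\mathbb Z[u,v]$ be irreducible, with degrees $1\le p,q\ll1$. Put
\[
Z=px+qy,\qquad\sigma=\log\|F^*\|,\qquad h=\sigma-Z .
\]
A term $u^iv^j$ occurring in $F$ shows that $e^h\gg u_0^{i-p/2}v_0^{j-q/2}$. Each of the conditions $i=0$, $i=p$, $j=0$, $j=q$ is met by some term. Choosing among them according to the larger of $p|\log u_0|$ and $q|\log v_0|$, we find that
\begin{equation}\label{hpos}
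h\ge-O(1).
\end{equation}
For $0\le\xi\le1$ define
\[
D(\xi):=\frac2{pq}\bigl(\xi px+(1-\xi)qy-\xi(1-\xi)h\bigr).
\]

\begin{lemma}\label{curve}
Let $F$ vanish on $\Sol(I)$, where $|I|=e^{-\mu}$. Suppose that $\sigma,\mu\ll\LL$, and that $|F^*|_{\BB(I)}\gg e^{\sigma-\rho}$ for some positive $\rho\gg\LL$. Then for $0\le\xi\le1$,
\[
\#\Sol(I)\ll\exp\bigl((D(\xi)-\mu\ell/\rho)_++\eps\LL\bigr).
\]
\end{lemma}

\begin{proof}
With a new large constant $K$, take $A=p+[K\xi p]$ and $B=q+[K(1-\xi)q]$. By Gauss's lemma $\Lambda'=F^*\Lambda_{A-p,B-q}$ is a primitive sublattice of $\Lambda=\Lambda_{A,B}$. Its rank $H'$ and corank $N$ satisfy
\[
H'=K^2\xi(1-\xi)pq+O(K),\qquad N=Kpq+O(1).
\]
By \eqref{covol} and Lemma \ref{norm}(i), $\det\Lambda'\asymp_K e^{H'(h+Ax+By)}$. Let $G_1,\dots,G_N$ complete a basis of $\Lambda'$ to one of $\Lambda$. Let $f_1,\dots,f_N$ be an orthonormal basis of the orthogonal complement of $\Lambda'$ in the span of $\Lambda$.

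Apply Lemma \ref{YG} to $F^*$ in box coordinates, and cut $(0,1)$ into pieces of length at most $\eta<1$. This covers $\Sol(I)$ by $O_K(1/\eta)$ arcs. Suppose that one arc contains more than $Aq+Bp$ points of $\Sol(I)$. By B\'ezout's theorem no non-trivial rational combination of the $G_i$ vanishes at all of them. Hence $\det(G_i(z_j))\ne0$ for some $N$ of these points $z_1,\dots,z_N$, and by integrality its modulus is $\gg_K1$. Since $\Lambda'$ vanishes at the $z_j$,
\begin{equation}\label{low}
\Theta:=|\det(f_i(z_j))|=\frac{\det\Lambda'}{\det\Lambda}\,|\det(G_i(z_j))|\gg_Ke^{H'h-N(Ax+By)} .
\end{equation}

To bound $\Theta$ from above we enlarge the determinant. Let $J=[N^2\mu\ell/(2\rho^2)]\ll_K1$, and let $\psi_1,\dots,\psi_J$ be monomials in $s-s_I,w$ of weights $\omega_1,\dots,\omega_J$. There are real points $z_1',\dots,z_J'\in\BB(I)$ with
\[
\bigl|\det\bigl(e^{-\sigma}F^*(z_j')\psi_i(z_j')\bigr)\bigr|\gg_K\exp(-J\rho-\omega_1-\dots-\omega_J).
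\]
Indeed, in box coordinates $F^*/|F^*|_{\BB(I)}$ lies in a compact set of non-zero polynomials, and its products with distinct monomials are linearly independent.

Now evaluate the $N+J$ polynomials $f_i$ and $e^{-\sigma}F^*\psi_i$ at the $N+J$ points $z_j$ and $z_j'$. The resulting matrix is block triangular, because $F^*(z_j)=0$. Lemma \ref{det} gives
\[
\Theta\ll_K\eta^{N(N-1)/2}e^{J\rho-N\omega_{J+1}}
\le\eta^{N(N-1)/2}\exp\Bigl(-\frac{N^2\mu\ell}{2\rho}+N(\mu+\ell)\Bigr).
\]
Comparison with \eqref{low} yields
\[
\log(1/\eta)\le D(\xi)-\mu\ell/\rho+O(\LL/K)+O_K(1).
\]
This is false if $\log(1/\eta)=(D(\xi)-\mu\ell/\rho)_++\eps\LL$ and $K$ is large. For this $\eta$, every arc therefore contains at most $Aq+Bp$ points.
\end{proof}

We shall mostly take $\xi=qy/Z$. With $c:=2xy/Z^2\le1/(2pq)$ we have
\begin{equation}\label{key}
D:=D(qy/Z)=c(3Z-\sigma),\qquad c(3Z-r)\le\frac{m\ell}r\quad(r>0).
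\end{equation}
The inequality holds because $cr(3Z-r)\le\frac94cZ^2=m\ell$.

\subsection{The ordinary intervals}

Let $I$ and $F$ come from Lemma \ref{cover}, and write $|I|=e^{-\mu}$. Since $\sum|I|\le2$, any part of $\Sol(I)$ whose size is
\begin{equation}\label{good}
\ll\exp\bigl((m-\mu)_++\eps\LL\bigr)\le|I|\,e^{m+2\eps\LL}
\end{equation}
is acceptable for Proposition \ref{count}. So we may assume that $p,q\ge1$ and $\#\Sol(I)>2pq$. By B\'ezout's theorem $F$ is then determined up to sign by $2pq+1$ of these points, so its coefficients are at most $e^{O(\LL)}$. Together with \eqref{hpos} this gives $\sigma\asymp\LL$.

Put $f(s)=F^*(s,0)$. Its exponents are among the numbers $bi+aj$ with $i\le p$, $j\le q$. There is a constant $C_0$ such that $|F^*-f|\le C_0e^{\sigma-\ell}$ on $\BB(I_0)$.

{\bf Case 1.} $I=I_0$.

Here $\|f\|\ll1$, while $\|F^*\|$ is large. So two of the numbers $bi+aj$ coincide, which forces $p\ge a$ and $q\ge b$. By \eqref{liou}, $Z\ge\ell-O(1)$, and by \eqref{hpos}, $D\le4xy/Z+O(1)\le m$. Lemma \ref{curve} with $\mu=0$ and $\rho=q\ell$ gives \eqref{good}.

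{\bf Case 2.} $I\ne I_0$ and $C_0e^{\sigma-\ell}\ge c_0/3$.

Now $|F^*|_{\BB(I)}=c_0$, so we may take $\rho=\sigma$. Since $\ell\le\sigma+O(1)$, \eqref{key} gives
\[
D-\mu\ell/\sigma\le(m-\mu)\ell/\sigma\le(m-\mu)_++O(1),
\]
and \eqref{good} follows.

\medskip
In the remaining cases $2c_0/3\le|f|_I\le c_0$. The points of $\Sol(I)$ lie above the set $\{s\in I:|f(s)|\le C_0e^{\sigma-\ell}\}$. This is a proper subset of $I$ with $O(1)$ components $I'$, and $|f|_{I'}=C_0e^{\sigma-\ell}$ for each of them. Fix one, and write $|I'|=e^{-\mu'}$. We may assume that $|I'|\ge\delta$. Lemma \ref{curve} with $\rho=\ell$ gives
\begin{equation}\label{sub}
\#\Sol(I')\ll\exp\bigl((D(\xi)-\mu')_++\eps\LL\bigr)\qquad(0\le\xi\le1).
\end{equation}
Fix $s_0\in I'$. By Lemma \ref{norm}(ii) there is an integer $\nu\ge0$, less than the number of terms of $f$, with $|f^{(\nu)}(s_0)||I|^\nu\asymp1$. As $|f^{(\nu)}(s_0)||I'|^\nu\ll e^{\sigma-\ell}$, we have
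\begin{equation}\label{slope}
\nu(\mu'-\mu)\ge\ell-\sigma-O(1).
\end{equation}

{\bf Case 3.} $c\nu\le1$.

By \eqref{slope}, $\mu'-\mu\ge c(\ell-\sigma)-O(1)$. So \eqref{key} gives
\[
D-\mu'\le c(3Z-\ell)-\mu+O(1)\le m-\mu+O(1).
\]
By \eqref{sub}, the set $\Sol(I')$ satisfies \eqref{good}.

\subsection{The curves of maximal contact}

It remains to treat $c\nu>1$. Then
\[
2pq<\nu\le(p+1)(q+1)-1=2pq+1-(p-1)(q-1).
\]
Hence $\min(p,q)=1$ and $\nu=2n+1$, where $n=pq$. Moreover $f$ has exactly $\nu+1$ terms, one for each coefficient of $F$, so that $\|f\|\asymp e^\sigma$. Lemma \ref{norm}(ii) and \eqref{slope} now give
\begin{equation}\label{mus}
\mu=\sigma/\nu+O(1),\qquad\mu'\ge\ell/\nu-O(1),
\end{equation}
and $f^{(j)}(s_0)\ll e^\sigma|I|$ for $j<\nu$.

For each $p,q$ fix a polynomial $\Pi\ne0$, with exponents among those of $f$, which vanishes to order at least $\nu$ at $s=1$. By Lemma \ref{norm}(ii) the order is exactly $\nu$, and all $\nu+1$ coefficients of $\Pi$ are non-zero. Matching the $\nu$-th derivatives at $s_0$ and using that lemma again, we obtain
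\begin{equation}\label{pade}
\|f(s)-\kappa_0\Pi(s/s_0)\|\ll e^\sigma|I|\qquad\text{with }|\kappa_0|\asymp e^\sigma .
\end{equation}
Thus $F=0$ is close to the graph of a Pad\'e approximant.

\emph{The number of intervals.} Fix $p$, $q$ and $[\sigma]$, which can be done in $O(\LL)$ ways. By \eqref{pade}, the coefficients of $1$ and $u^pv^q$ in $F$ are non-zero integers of orders $e^\sigma U_2^{-p}V_2^{-q}$ and $e^\sigma U_1^{-p}V_1^{-q}$. So there are $O(e^{2h})$ choices for the two of them. Their ratio determines $s_0$ to within $O(e^{-\sigma/\nu})$, again by \eqref{pade}. The intervals $I$ have length $\asymp e^{-\sigma/\nu}$ and bounded overlap. Hence their number is
\begin{equation}\label{number}
\ll\exp\min\bigl(2h,(Z+h)/\nu\bigr).
\end{equation}

\emph{The number of points.} Suppose that $q=1$ and $p=n$, and write $F=P(u)-vQ(u)$. Regard $P$ and $Q$ as coprime binary forms of degree $n$. At a point of $\Sol(I')$ we have
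\[
P(u_1,u_2)=dv_1,\qquad Q(u_1,u_2)=dv_2,
\]
where the integer $d$ divides the resultant of $P$ and $Q$. Write $\Pi(s)=\Pi_0(s^b)-s^a\Pi_1(s^b)$. Then $\Pi_1(1)\ne0$, for otherwise $\Pi(s)/(s^b-1)$ would be a polynomial with at most $2n$ terms and a zero of order $2n$ at $1$. So \eqref{pade} gives $V_1|Q(u_1,u_2)|\asymp e^\sigma$, that is, $|d|\asymp e^{\sigma-2y}$.

For each prime $\wp\mid d$, one of $P,Q$ is non-zero modulo $\wp$. Over $\overline{\mathbb Q}_\wp$ this form is a product of $n$ linear forms with integral coefficients, each having a unit coefficient. At our point one of these factors has valuation at least $\operatorname{ord}_\wp(d)/n$. Classify the points by $d$ and by the choice of such a factor for every $\wp\mid d$. By the divisor bound there are $O(e^{\eps\LL})$ classes. Two distinct points of one class have $u\ne u'$ and $d\mid(u_1u_2'-u_2u_1')^n$. Therefore
\[
|\log(u/u')|\gg|d|^{1/n}U^{-2}\asymp e^{-(Z-h)/n},
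\]
and \eqref{sub} holds with $(Z-h)/n$ in place of $D(\xi)$. If instead $p=1$, we exchange $u,s^b$ with $v,s^a$. The argument is unchanged, since $v=v_0s^a(1+O(\delta))$ and $\delta\le|I'|$.

Put $t=|px-qy|$ and $\tau=\max(h,t)$. As $\min(D(0),D(1))=(Z-t)/n$, we conclude from \eqref{mus} that
\begin{equation}\label{points}
\#\Sol(I')\ll\exp\Bigl(\Bigl(\frac{Z-\tau}n-\frac\ell\nu\Bigr)_++\eps\LL\Bigr).
\end{equation}

\emph{The total.} There are $O(e^{m+\eps\LL})$ intervals $I$ in all. So by \eqref{number} and \eqref{points}, the present case contributes, for given $p,q,[\sigma]$,
\[
\ll e^{m+2\eps\LL}+e^{\Phi(\tau)-\ell/\nu+\eps\LL},\qquad
\Phi(\tau):=\frac{Z-\tau}n+\min\Bigl(2\tau,\frac{Z+\tau}\nu\Bigr).
\]
The function $\Phi$ increases up to $Z/(4n+1)$ and decreases afterwards. With $\tau_1=\max(t,Z/(4n+1))$ we thus have
\[
\Phi(\tau)\le\Phi(\tau_1)=X+Y,\qquad X=\frac{Z-\tau_1}n,\quad Y=\frac{Z+\tau_1}\nu .
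\]
Since $c\nu>1$, we have $t^2=Z^2-4nxy=Z^2(1-2nc)<Z^2/3$. So $Z/(4n+1)\le\tau_1\le3Z/5$, which gives $1/2\le X/Y\le2$. Therefore
\[
(X+Y)^2\le\frac92XY\le\frac{9(Z^2-t^2)}{2n\nu}=\frac{4m\ell}\nu\le\Bigl(m+\frac\ell\nu\Bigr)^2 .
\]
Thus $\Phi(\tau)-\ell/\nu\le m$. Adding up all cases we get $\NN\ll\LL e^{m+2\eps\LL}$, which proves Proposition \ref{count}. \qed

\section{Estimate of the off-diagonal sum}

For $X\ge2$ define
\[
S_\theta(X):=\sum_{\substack{n_1,n_2\le X\\n_1\ne n_2}}g(n_1)g(n_2)\min\bigl(|\lambda_{n_1}-\lambda_{n_2}|^{-\theta},|\lambda_{n_1}-\lambda_{n_2}|^{-1}\bigr).
\]

\begin{lemma}\label{sum}
The estimate $S_\theta(X)\ll X^\eps$ holds

{\rm(i)} for $\theta=\theta_{a,b}$;

{\rm(ii)} for some $\theta\in(\theta^*,1)$, if $b\ge a+3$ and \eqref{thue} holds;

{\rm(iii)} for $\theta=3/5$, if the $abc$ conjecture holds.
\end{lemma}

\begin{proof}
Let $0<\theta\le4/5$, a range which contains every $\theta_{a,b}$. Open the sums $g(n_i)$ by writing $n_i=h_i^ar_i^b$. Put $h_1/h_2=u_1/u_2=u$ and $r_2/r_1=v_1/v_2=v$ in lowest terms, and $w=vu^{-a/b}-1$. Then $n_2/n_1=(1+w)^b$, so
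\[
|\lambda_{n_1}-\lambda_{n_2}|\gg(\lambda_{n_1}\lambda_{n_2})^{1/2}\min(1,|w|).
\]
By \eqref{gsum}, the terms with $|w|>1/2$ contribute $O(\log^4X)$. Divide the others into $O(\log^5X)$ dyadic ranges for $u_1,u_2,v_1,v_2$ and $|w|\in(\delta/2,\delta]$. The common factors $d_1=(h_1,h_2)$ and $d_2=(r_1,r_2)$ carry the summable weight $O(d_1^{\alpha-2}d_2^{\beta-2})$. With $L=\alpha x+\beta y$, it therefore suffices to prove that
\begin{equation}\label{goal}
\frac\NN{\delta U^2V^2}\min\bigl(1,e^{(1-\theta)(L-\ell)}\bigr)\ll e^{\eps\LL}.
\end{equation}
We may suppose that $\LL$ is large and $\NN>0$. By \eqref{liou} we may also suppose that $\ell\le kL$, after enlarging $\delta$ by a bounded factor.

Let $N=\max(x,y)\ge L$. If $\ell\le9N/4$ we use \eqref{triv}. Its first term is harmless. Its second term contributes at most $\exp(\theta\ell+(1-\theta)L-2N)\le\exp((5\theta/4-1)N)\le1$.

If $9N/4<\ell\le kL$, Proposition \ref{count} reduces \eqref{goal} to the bound $\Psi(\ell)\le\eps\LL+O(1)$, where
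\[
\Psi(\ell):=\frac{9xy}{2\ell}+\theta\ell+(1-\theta)L-2x-2y .
\]
This function is convex in $\ell$, and $\Psi(9N/4)\le(5\theta/4-1)N\le0$.

(i) Let $\theta=\theta_{a,b}$, and write $ax=zkL$, $by=(1-z)kL$. A direct calculation gives
\[
\Psi(kL)=-\frac{kL}{ab}\Bigl(\frac92z^2+\Bigl(2(b-a)-\frac92\Bigr)z+\frac\varrho{72}\Bigr).
\]
The bracket equals $\frac92(z-\frac5{18})^2$ if $b=a+1$ and $\frac92(z-\frac1{18})^2$ if $b=a+2$. It is at least $3z/2$ if $b\ge a+3$. So $\Psi(\ell)\le0$ by convexity.

(ii) For $b\ge a+3$ and $\theta=\theta^*\le3/5$, we have just seen that $\Psi(9N/4)\le-N/4$ and $\Psi(kL)\le-3x/(2b)$. Convexity gives $-\Psi(\ell)\gg x+kL-\ell$. Now apply \eqref{thue} to $u_1^av_2^b-u_2^av_1^b\ll e^{kL-\ell}$. It shows that $x+kL-\ell\gg\LL$. Since $\ell-L\ll\LL$, we can increase $\theta$ by a positive constant and still have $\Psi(\ell)\le0$.

(iii) Apply the $abc$ conjecture to the numerator and denominator of $u^a/v^b$ in lowest terms and to their difference. This gives $\ell\le(2+\eps)\LL+O(1)$. As $\Psi'\le1$, it is enough to show that $\Psi(2\LL)\le0$. By Cauchy's inequality,
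\[
\LL(2\LL-L)=(x+y)\bigl((1+\alpha)y+(1+\beta)x\bigr)\ge\bigl(\sqrt{1+\alpha}+\sqrt{1+\beta}\bigr)^2xy\ge(3+2\sqrt2)xy .
\]
For $\theta=3/5$ it follows that $\LL\Psi(2\LL)\le\bigl(\frac94-\frac25(3+2\sqrt2)\bigr)xy\le0$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Mean square of $E(t)$}

Put
\[
\RR(Y):=\int_1^YE^2(t)\,dt-\frac{c_1^2}2\,Y\sum_{n=1}^\infty g^2(n).
\]
Let $X\ge2$, $1\le Y\le X$ and $\eta=X^{-c_2}$, where $c_2$ is a large constant. On $[1/2,X+1]$ the supremum and the total variation of $E$ are $O(X^{k+1})$. So replacing $E$ by $E_\eta$ changes $\int_1^YE$ and $\int_1^YE^2$ by $O(1)$. In particular, Lemma \ref{vor} and the choice $X=2Y$ give $\int_1^YE(t)\,dt\ll\log2Y$. Substituting $x=t^k$ in \eqref{ms}, we now find that
\[
R_{a,b}(Y^k)=k\int_1^Yt^k\,d\RR(t)+O(Y^k).
\]
Partial integration in both directions shows that, for $0<\theta<1$,
\begin{equation}\label{equiv}
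\theta\text{ is admissible}\iff\RR(Y)\ll Y^{1-\theta+\eps}\text{ for every }\eps>0 .
\end{equation}

Next we square the formula of Lemma \ref{vor} and integrate over $[1,Y]$. By \cite{ZC} we have $\int_1^YE_\eta^2\ll Y$ for all $Y\le X$, so the term $O(1/t)$ contributes $O(\log X)$. The terms with $n>\eta^{-2k}$ are negligible by the decay of $\hat\phi$. By \eqref{gsum}, the frequencies $\kappa(\lambda_{n_1}+\lambda_{n_2})$ contribute $O(\log^4X)$, and
\[
\sum_n\bigl(g^2(n)-g_\eta^2(n)\bigr)\ll\sum_ng^2(n)\min(1,\eta\lambda_n)\ll1/X .
\]
Hence
\begin{equation}\label{RW}
\RR(Y)=W(Y)-W(1)+O(\log^4X)\qquad(1\le Y\le X),
\end{equation}
where
\[
W(Y):=\frac{c_1^2}2\sum_{\substack{n_1,n_2\le\eta^{-2k}\\n_1\ne n_2}}g_\eta(n_1)g_\eta(n_2)\frac{\sin(\kappa(\lambda_{n_1}-\lambda_{n_2})Y)}{\kappa(\lambda_{n_1}-\lambda_{n_2})}.
\]
For $Y\ge1$ and $d>0$ we have $\min(Y,d^{-1})\le Y^{1-\theta}\min(d^{-\theta},d^{-1})$. Therefore
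\begin{equation}\label{WS}
W(Y)\ll(1+Y)^{1-\theta}S_\theta(\eta^{-2k})\qquad(Y\ge0).
\end{equation}

\subsection{Completion of the proofs}

Take $X=2Y$ in \eqref{RW} and \eqref{WS}. Then Lemma \ref{sum} and \eqref{equiv} give Theorem 1 and parts (ii) and (iii) of Theorem 2.

For part (i), note that $\theta^*<1$ when $b\ge3$, so we may suppose that $\theta^*<\theta<1$. Let $n_i=h_i^ar_i^b$ with $n_1>n_2$. In proving \eqref{thue} we may assume that $n_1$ is large and $n_1-n_2\le n_1^{1/2}$. Take $X=n_1$ and
\[
Y=\frac1{\kappa(\lambda_{n_1}-\lambda_{n_2})}\asymp\frac{n_1^{1-1/k}}{n_1-n_2},
\]
so that $1\le Y\le X$. By \eqref{WS} and Lemma \ref{sum}(i), $W(t)\ll X^\eps$ for $0\le t\le1$. So \eqref{equiv} and \eqref{RW} give
\[
\frac1Y\int_0^YW(t)\,dt\ll Y^{1-\theta}X^\eps .
\]
Every term of $W$ has a non-negative integral over $[0,Y]$. Also $g_\eta(n_i)\asymp g(n_i)$, so our pair contributes $\gg g(n_1)g(n_2)Y$ to the left side. Thus
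\[
\frac{n_1^{1/k-2/b}}{h_1h_2}\ll g(n_1)g(n_2)\ll Y^{-\theta}n_1^\eps\ll(n_1-n_2)\,n_1^{-\theta(1-1/k)+\eps}.
\]
Since $2/b-1/k=\theta^*(1-1/k)$ and $\theta>\theta^*$, a fixed positive power of $n_1$ is $\ll h_1h_2(n_1-n_2)$. This proves \eqref{thue}.

Now let $A+B=C$ in coprime positive integers. As $(a,b)=1$, there is a divisor $h$ of $\rad(BC)^{b-1}$ such that $h^aB/C=(r_2/r_1)^b$ with coprime $r_1,r_2$. Then $r_1^b\mid C$, and so
\[
1\le h^ar_1^b-r_2^b=h^ar_1^bA/C\le h^aA .
\]
Hence $C\le h^ar_1^bA$, while \eqref{thue} gives $r_1\ll(h^{a+1}A)^K$. This proves \eqref{abc}. \qed

\subsection{A lower bound for the remainder}

Finally we show that $R_{a,b}(T)\ne O(T)$. Otherwise \eqref{ms} would give $\int_{t-1}^{t+1}E^2\ll1$ for $t\ge2$. By Cauchy's inequality, $E_\eta(t)\ll\eta^{-1/2}$ uniformly in $t$ and $\eta$. But the series in Lemma \ref{vor} is almost periodic in $t$, so it returns arbitrarily close to its value at $t=0$. Therefore
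\[
\limsup_{t\to\infty}E_\eta(t)\ge\frac{c_1}{\sqrt2}\sum_ng_\eta(n)\gg\eta^{-1/2}\log(1/\eta),
\]
which is a contradiction for small $\eta$.

\end{document}
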